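\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\bc}{\mathbf c}

\title{The diameter of connected random graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a graph drawn uniformly from the connected simple graphs on $N$ nodes with prescribed degrees, when the number $s$ of independent cycles tends to infinity. We assume nothing about the moments of the degrees, the maximal degree, or the convergence of the degree distribution.

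There are two main results, both in terms of an explicit number $D$ computed from the degrees. The first is that the diameter is always of order $D$, up to an additive term of order $\log N$. This characterizes the degree sequences that give a small world. When $s$ is at least a power of $N$, they are precisely those in which the $s$ largest degrees make up a positive fraction of the total degree. The second is that, unless almost all degrees equal two, the diameter is $(1+o(1))D+O(\log N)$ in probability. So whenever the graph is not a small world, we find its diameter including the leading constant.
\end{abstract}

\section{Introduction}
Many real networks combine very uneven degrees with short distances. To find out how far the first feature explains the second, one prescribes the degrees and chooses everything else at random. Van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ} found a phase transition for the diameter in this setting. For i.i.d.\ power-law degrees with exponent $\tau\in(2,3)$, it is at least of order $\log N$ when degree one or two occurs with positive probability, and at most of order $\log\log N$ otherwise. They asked for a better understanding of the diameter.

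The other subject of \cite{HHZ}, the giant component, has since been understood for essentially all degree sequences \cite{JPRR}. For the diameter, the results available at that level of generality are worst-case upper bounds \cite{AC,ARY}. In this paper we give a formula that applies to each degree sequence individually. We work with connected graphs. This is the basic case, because, given their node sets, the components of a uniform graph with prescribed degrees are uniform connected graphs with prescribed degrees.

We define the model in Section \ref{sec-mod} and state the results in Section \ref{sec-res}. Section \ref{sec-rel} discusses earlier work and open problems, and Section \ref{sec-org} gives the plan of the proofs.

\subsection{The model}\label{sec-mod}
Let $d_1,\dots,d_N$ be the degrees of some connected simple graph, and let $G$ be chosen uniformly among all connected simple graphs on $\{1,\dots,N\}$ with these degrees. We write $N_j$ for the number of nodes of degree $j$, and
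\[
m=\frac12\sum_v d_v,\qquad s=m-N+1
\]
for the number of edges and the \emph{surplus}. The degrees may depend on $N$ in any way. Throughout, we assume that $s\to\infty$ as $N\to\infty$. An event holds \whp\ if its probability tends to one, and $X=O_{\prob}(a)$ means that $X/a$ is tight.

For $\theta\in(0,1]$, let $\xi_1,\dots,\xi_N$ be independent, where $\xi_v$ is a $\Bin(d_v,\theta)$ variable conditioned to be at least one. We fix $\theta$ by
\begin{equation}\label{theta}
\sum_v\expec(\xi_v-2)_+=2(s-1).
\end{equation}
There is a unique solution, since the left side increases continuously from $0$ to $2(s-1)+N_1$. Put
\begin{equation}
\kappa=\frac12\sum_v\expec[\xi_v\ind\{\xi_v\ge3\}],\qquad \ell=\frac{m\theta}{(2-\theta)\kappa},
\end{equation}
and, for $z\ge1$ and $x\in[0,1]$,
\begin{equation}
\nu(z)=\frac1{2\kappa}\sum_v\expec\big[\xi_v\min\{(\xi_v-2)_+,z\}\big],\qquad
\psi(x)=\sum_v\big[(1-x)^{d_v-1}-1+(d_v-1)x\big].
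\end{equation}
Our prediction for the diameter is
\begin{equation}\label{Ddef}
D=2\ell\log s+T+2I,\qquad\text{where}\qquad T=2\ell\int_1^{\sqrt s}\frac{dz}{z\,\nu(z)},\qquad I=m\int_\theta^1\frac{dx}{\psi(x)}.
\end{equation}

\subsection{The diameter of the random graph}\label{sec-res}
Our first result needs no further assumption.

\begin{theorem}[Order of the diameter]\label{thm-order}
For all degree sequences with $s\to\infty$, the ratio
\[
\frac{\diam(G)+\log N}{D+\log N}
\]
and its reciprocal are tight.
\end{theorem}

\begin{cor}[Criterion for a small world]\label{cor-small}
We have $\diam(G)=O_{\prob}(\log N)$ if and only if $D=O(\log N)$. When $s\ge N^{\alpha}$ for some fixed $\alpha>0$, this happens if and only if the $\min\{s,N\}$ largest degrees sum to at least a fixed positive multiple of $m$.
\end{cor}

For the leading constant we exclude certain sequences in which almost all degrees equal two.

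\begin{ass}\label{ass}
Either $\limsup N_2/N<1$, or $s=o(N_1)$.
\end{ass}

\begin{theorem}[Asymptotics of the diameter]\label{thm-main}
Under Assumption \ref{ass}, for every $\eps>0$ there is a constant $C$ such that, for all large $N$,
\[
\prob\big(|\diam(G)-D|\le\eps D+C\log N\big)\ge1-\eps .
\]
In particular, if $D/\log N\to\infty$, then $\diam(G)/D\to1$ in probability.
\end{theorem}

The proof gives each term in \eqref{Ddef} a meaning. Deleting leaves repeatedly reduces $G$ to its \emph{core}. The variable $\xi_v$ models the degree of $v$ in the core, where $\xi_v=1$ means that $v$ is deleted. The branch points of the core are joined by about $\kappa$ paths, of mean length $\ell$. Two typical points of the core are at distance $T+o(\ell\log s)$. The two deepest trees hanging from the core each have depth about $I+\ell\log s$, and their tips realize the diameter to leading order.

Each of the three terms can contribute to the leading order. For instance, take one node of degree about $N^{0.9}$, all other degrees equal to one or three, and $s$ about $N^{0.1}$. Then $I\sim7\ell\log s$. The term $T$ detects the point where the variance of the degrees becomes infinite, as the next result shows.

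\begin{cor}[Power-law degrees]\label{cor-power}
Let $\tau>2$, $A>0$ and $s=N^{\alpha+o(1)}$ with $\alpha\in(0,1)$. Suppose that the number of nodes of degree greater than $x$ is $O(Nx^{1-\tau})$ uniformly in $x\ge1$, and is asymptotic to $ANx^{1-\tau}$ whenever $x\to\infty$ and $x=o(N^{1/(\tau-1)})$. Then $\ell=(N/s)^{\min\{1/2,(\tau-2)/(\tau-1)\}+o(1)}$, and, in probability,
\[
\frac{\diam(G)}{\ell\log s}\longrightarrow
\begin{cases}
3,&\tau>3,\\[1mm]
2+\dfrac{1-\alpha}{2\alpha}\log\dfrac{1+\alpha}{1-\alpha},&\tau=3,\\[2mm]
2,&\tau\in(2,3).
\end{cases}
\]
\end{cor}

\subsection{Related results and open problems}\label{sec-rel}
For the supercritical configuration model with a convergent degree distribution, Fernholz and Ramachandran \cite{FR} found the constant in the logarithmic regime of \cite{HHZ}. Caravenna, Garavaglia and van der Hofstad \cite{CGH} found it in the doubly logarithmic regime. Addario-Berry, Reed and Yap \cite{ARY} bound the diameter from above for all degree sequences that have a giant component.

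The work closest to ours is that of Addario-Berry and Crudele \cite{AC}, who study the same model. When $\limsup N_2/N<1$, they prove that $\expec[\diam(G)]=O(\sqrt N)$, and they conjecture the bound $O((1+\sqrt{N/s})\log s)$. Both statements concern the worst degree sequence. Corollary \ref{cor-power} shows that the diameter for a given sequence can be smaller by a power of $N$. We use one result of \cite{AC}, quoted below as Theorem \ref{thm-AC}. Section \ref{sec-upper} also follows their idea of viewing the paths of the core as one biased branch of a random tree, which we sample as in the bijection of Foata and Fuchs \cite{FF}.

For trees, Blanc-Renaudie \cite{BR1} bounds the height from above by an integral of the same form as $I$; see also \cite{AD}. For bounded surplus there are random scaling limits \cite{BR2}, so the condition $s\to\infty$ cannot be dropped from Theorem \ref{thm-main}.

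The constant $3$ in Corollary \ref{cor-power} is known for the barely supercritical Erd\H os--R\'enyi graph, by work of Riordan and Wormald \cite{RW} and of Ding, Kim, Lubetzky and Peres \cite{DKLP}. The picture of two deep trees joined through the core comes from these papers. The growth of balls in the core resembles first passage percolation on the configuration model, as in \cite{DKLP,AL}. Counting connected graphs through their core is classical \cite{PW}. Our encoding of forests is a version of the queue-based Pr\"ufer code of Deo and Micikevicius \cite{DM}.

Two difficulties arise for arbitrary degrees. The degrees in the core are not given, and the probability that a random pairing is simple can be extremely small. We handle both in Section \ref{sec-deg}, by writing the law of the core degrees in terms of a mixture of product measures, and by showing that simplicity costs less than any deviation that would change the diameter.

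Some questions remain open. Because of the error term $\log N$, our results do not separate logarithmic from doubly logarithmic or bounded diameters. When Assumption \ref{ass} fails we obtain the order of the diameter but not the constant. We also do not identify the fluctuations.

\subsection{Organization of the paper}\label{sec-org}
In Section \ref{sec-red} we decompose the graph, state four propositions, and deduce the results above from them. The propositions are proved in Sections \ref{sec-upper}--\ref{sec-core}. They concern, in this order, a general upper bound, the degrees in the core, the depth of the trees, and distances in the core.

\section{Core, kernel and forest}\label{sec-red}
We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if also $y\lesssim x$. The value of $C$ may change from line to line, and $N$ is always large.

\subsection{Preliminaries}\label{sec-prelim}
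The summand of $\psi$ belonging to $v$ is $\psi_v(x)=\expec(\Bin(d_v-1,x)-1)_+$. It vanishes when $d_v\le2$. For $d_v\ge3$,
\begin{equation}\label{psiv}
\psi_v(x)\asymp d_vx\min\{1,d_vx\},\qquad \expec(\xi_v-2)_+\asymp\psi_v(\theta).
\end{equation}
Since $\psi_v(0)=\psi_v'(0)=0$ and $\psi_v''$ is non-negative and non-increasing, $\psi_v(x)/x$ is non-decreasing and $\psi_v(x)/x^2$ is non-increasing. Moreover $N_1\le m-N_2\le\sum_{d_v\ge3}d_v$, because $\sum_v(d_v-2)>0$. Together with \eqref{theta} and $\psi(x)\le2mx$, this gives
\begin{equation}\label{basic}
\kappa\asymp\psi(\theta)\asymp s,\qquad \ell\asymp m\theta/s\gtrsim1,\qquad \theta^2N_1\le\theta^2(m-N_2)\lesssim s .
\end{equation}
As $\nu\ge1$, and $\psi(x)\ge x\psi(\theta)/\theta$ for $x\ge\theta$, we also have
\begin{equation}\label{Dbounds}
T\le\ell\log s,\qquad I\lesssim\ell\log(1/\theta),\qquad 2\ell\log s\le D\lesssim\ell\log N .
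\end{equation}

Give node $v$ a set of $d_v$ stubs. Every simple graph with our degrees comes from the same number of pairings of the stubs. Let $\Omega$ be the set of pairings in which every component has more edges than nodes, and let $G^\circ$ be uniform among the simple elements of $\Omega$. Then $G$ is $G^\circ$ conditioned to be connected.

For a pairing in $\Omega$, let $c_v$ be the degree of $v$ in the core, and put $c_v=1$ if $v$ is not in the core. We call $v$ a \emph{forest node}, a \emph{path node} or a \emph{kernel node} according to whether $c_v=1$, $c_v=2$ or $c_v\ge3$. The core consists of \emph{bare paths}, which run between kernel nodes through path nodes. Replacing each bare path by an edge gives a multigraph, the \emph{kernel}. The vector $\bc=(c_v)$ satisfies
\begin{equation}\label{constraint}
\sum_v(c_v-2)_+=2(s-1).
\end{equation}
Let $f$ and $p$ be the numbers of forest and path nodes, and put
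\begin{equation}\label{MLr}
M=\frac12\sum_{c_v\ge3}c_v,\qquad L=s-1+\#\{v:c_v\ge2\},\qquad r=\sum_{c_v\ge2}(d_v-c_v).
\end{equation}
The kernel has $M$ edges, with $s\le M\le3s$. The core has $L=M+p=m-f$ edges. There are $r\le N_1$ trees hanging from the core.

Given $\bc$, the core of $G^\circ$ and the forest of hanging trees are independent. The forest is uniform, and the core is uniform among the simple graphs with the given degrees in which no component is a cycle. We write $\prob_{\bc}$ for this conditional law.

\begin{theorem}[{Addario-Berry and Crudele \cite[Theorem 1.10]{AC}}]\label{thm-AC}
Take a uniform simple graph without cycle components and with prescribed degrees, all at least two. Let $M$ be the number of edges of its kernel. With probability $1-O(1/M)$, uniformly in the degrees, the kernel is connected and has diameter less than $31\log M$.
\end{theorem}

Hence $G^\circ$ is connected \whp, and it suffices to prove our results for $G^\circ$.

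\paragraph{Lengths of bare paths.}
Subdivide the $i$th edge of a multigraph with $M$ edges by $l_i$ nodes. The result is simple precisely when $l_i\ge2$ for all loops, and at most one edge in each class of parallel edges has $l_i=0$. The \emph{pattern} of such a vector records, for each class, which edge other than the first has $l_i=0$, if any. Given the pattern, the $M'\ge M/2$ edges that are not recorded are subject only to lower bounds in $\{0,1,2\}$, with some sum $b\le2M$. The number of vectors with this pattern and with sum $p$ is therefore zero for $p<b$, and otherwise
\begin{equation}\label{Ap}
A(p)=\binom{p-b+M'-1}{M'-1}.
\end{equation}

\paragraph{A code for the forest.}
Fix $\bc$ with $f\ge1$. Fix also the stubs used by the core and, at each forest node, the stub that points towards the core. We call the remaining stubs \emph{slots}. There are $f$ of them: $d_v-1$ at each forest node $v$, and $r$ at core nodes. The latter are called \emph{roots}. A forest attaches one forest node to each slot, without creating cycles. The \emph{depth} $h(\sigma)$ of a root $\sigma$ is the largest distance from the core of a node in its tree.

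\begin{lemma}[The queue code]\label{lem-code}
Forests are in bijection with the orderings $\sigma_1,\dots,\sigma_f$ of the slots in which $\sigma_1$ is a root. In particular there are $r(f-1)!$ of them. Let $V(j)$ be the number of forest nodes that own one of $\sigma_1,\dots,\sigma_j$, and put $j_0=f$ and $j_{t+1}=V(j_t)$. If $\sigma_i$ is a root, then
\[
h(\sigma_i)=\min\{t:j_t<i\}.
\]
\end{lemma}

\begin{proof}
Put the leaves in a queue in order of their labels. Repeatedly detach the first node of the queue from its slot, and append a forest node to the queue when its last slot is vacated. List the vacated slots as $\sigma_f,\dots,\sigma_1$. The last one is a root. Conversely, given the ordering, run the same queue and attach its first node to $\sigma_f,\sigma_{f-1},\dots$ in turn, appending a node when its last slot is filled. When $j\ge1$ slots remain, the queue has length $j-V(j)\ge1$, so the procedure never stalls. The two maps are inverse to each other.

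Nodes leave the queue in order of the height of their subtree. If $j$ nodes have height at least $t$, they are thus attached to $\sigma_1,\dots,\sigma_j$, and the forest nodes owning these slots are those of height at least $t+1$. So exactly $j_t$ nodes have height at least $t$, and the formula follows.
\end{proof}

Put $R(j)=j-V(j)$ and $\Lambda(j)=\sum_{i=j+1}^f1/R(i)$. Both $R$ and $V$ are non-decreasing. Hence $\Lambda(j_{t+1})\ge\Lambda(j_t)+1$ as long as $j_t\ge1$, and
\begin{equation}\label{hLambda}
h(\sigma_i)\le1+\Lambda(i).
\end{equation}
Furthermore, $R(i)$ is at least the number $X$ of roots among $\sigma_1,\dots,\sigma_i$. In an unconditioned uniform ordering, $\expec[X^{-1};\sigma_1\text{ is a root}]\le1/i$ by symmetry. Therefore
\begin{equation}\label{invR}
\expec_{\bc}[1/R(i)]\le\min\{1,f/(ri)\}.
\end{equation}

\subsection{Four propositions}
\begin{prop}[A general upper bound]\label{prop-upper}
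If $s\to\infty$, then $\diam(G^\circ)=O_{\prob}(\ell\log(s+N_1))$.
\end{prop}

In the other three propositions we assume that
\begin{equation}\label{regime}
s\to\infty,\qquad\ell\to\infty,\qquad\theta\to0 .
\end{equation}
The empirical counterpart of $\nu$ is
\[
\hat\nu(z)=\frac1{2M}\sum_vc_v\min\{(c_v-2)_+,z\}.
\]

\begin{prop}[The degrees in the core]\label{prop-deg}
Assume \eqref{regime}. For suitable deterministic error terms, \whp\ the vector $\bc$ of $G^\circ$ satisfies:
\begin{itemize}
\item[{\rm(a)}] $M\sim\kappa$, $L\sim\ell\kappa$, $f\sim m$ and $r\sim m/\ell$, so that $\theta r\asymp s$;
\item[{\rm(b)}] $\hat\nu(z)\sim\nu(z)$, uniformly in $1\le z\le\sqrt s/\log s$;
\item[{\rm(c)}] $\sum_v\theta d_v\ind\{\theta d_v>\log s,\ c_v\le\theta d_v/2\}=o(s)$;
\item[{\rm(d)}] $\sum_{c_v\ge2}\min\{1,(d_v-2)x\}=o(\psi(x))$, uniformly in $\theta\log s\le x\le1$.
\end{itemize}
\end{prop}

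We call such a vector \emph{regular}. The estimates below are uniform over regular vectors.

\begin{prop}[The depth of the forest]\label{prop-forest}
Assume \eqref{regime}, let $\bc$ be regular and fix $\eps>0$. Under $\prob_{\bc}$ the following hold \whp.
\begin{itemize}
\item[{\rm(i)}] There are numbers $a(\sigma)\in[0,\log s]$, determined by the forest, such that every root satisfies
\[
h(\sigma)\le(1+\eps)I+\eps\ell\log s+\ell a(\sigma),\qquad\text{and}\qquad\sum_{\sigma:\,a(\sigma)>0}e^{a(\sigma)}\le s^{1+\eps}.
\]
\item[{\rm(ii)}] The first two roots in the code have depth at least $(1-\eps)(I+\ell\log s)-C_\eps\log N$.
\end{itemize}
\end{prop}

\begin{prop}[Distances in the core]\label{prop-core}
Assume \eqref{regime}, let $\bc$ be regular and fix a small $\eps>0$. The following hold uniformly over distinct core nodes $o,o'$.
\begin{itemize}
\item[{\rm(i)}] For $0\le u\le3\log s$,
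\[
\prob_{\bc}\big(T+(u+\eps\log s)\ell<\dist(o,o')<\infty\big)\le e^{-u}.
\]
\item[{\rm(ii)}] If $c_o,c_{o'}\le s^\eps$, then \whp\ $\dist(o,o')\ge T-C\eps\ell\log s$.
\end{itemize}
\end{prop}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorems \ref{thm-order} and \ref{thm-main}]
By passing to subsequences, it is enough to treat three cases.

\emph{Case 1: $\ell$ is bounded.} By \eqref{Dbounds} and Proposition \ref{prop-upper}, both $D$ and the diameter are $O_{\prob}(\log N)$, and both theorems hold.

\emph{Case 2: \eqref{regime} holds.} Fix a regular $\bc$ and a small $\eps>0$. Both theorems follow once we show that \whp
\begin{equation}\label{goal}
(1-C\eps)D-C_\eps\log N\le\diam(G^\circ)\le(1+C\eps)D .
\end{equation}

We start with the upper bound. Fix a set of $\min\{p,\lceil s\log^2s\rceil\}$ path nodes, and let $\mathcal N$ consist of these and the kernel nodes. Cut the interiors of the bare paths into $O(s)$ blocks of $\lceil\ell\rceil$ consecutive nodes, leaving a shorter remainder at one end of each. The labels of the path nodes are exchangeable, so each block misses $\mathcal N$ with probability at most $e^{-(\log s)^2/C}$. Hence \whp\ every core node is within distance $2\lceil\ell\rceil$ of $\mathcal N$.

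Condition on a forest as in Proposition \ref{prop-forest}(i). Form a list of pairs $(o,a)$, consisting of $(o,0)$ for each $o\in\mathcal N$, and of $(o,a(\sigma))$ for each root $\sigma$ with $a(\sigma)>0$, where $o$ owns $\sigma$. The sum of $e^a$ over the list is at most $2s^{1+\eps}$. Every node of $G^\circ$ is within distance
\[
(1+\eps)I+\eps\ell\log s+2\lceil\ell\rceil+\ell a
\]
of $o$, for some entry $(o,a)$. For two entries, apply Proposition \ref{prop-core}(i) with $u=(2+3\eps)\log s-a-a'$. The failure probabilities sum to at most $4s^{-\eps}$. As $G^\circ$ is connected \whp, it follows that \whp\ all pairs of entries satisfy
\[
\ell a+\dist(o,o')+\ell a'\le T+(2+4\eps)\ell\log s.
\]
This gives the upper bound in \eqref{goal}.

For the lower bound, let $\sigma,\sigma'$ be the first two roots in the code, and let $o,o'$ be their owners. Then
\[
\diam(G^\circ)\ge h(\sigma)+\dist(o,o')+h(\sigma'),
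\]
and Proposition \ref{prop-forest}(ii) bounds the two depths. If $\hat\nu(s^\eps/2)>1/\eps$, then $T\lesssim\eps\ell\log s$ and we are done. Otherwise $\sum_{c_v>s^\eps}c_v=o(s)$. A node that is not counted in Proposition \ref{prop-deg}(c) has $\theta d_v\le2c_v+\log s$, and $\theta r\asymp s$. So all but $o(r)$ roots belong to nodes with $c_v\le s^\eps$ and $d_v=o(r)$. The pair $\sigma,\sigma'$ is uniform and independent of the core. Thus \whp\ $o\ne o'$ and $c_o,c_{o'}\le s^\eps$, and Proposition \ref{prop-core}(ii) completes the proof of \eqref{goal}.

\emph{Case 3: $\ell\to\infty$ and $\theta$ is bounded away from zero.} By \eqref{basic}, $N_1\le m-N_2=O(s)=o(m)$. So Assumption \ref{ass} fails, and only Theorem \ref{thm-order} has to be proved. Here $D$ is of order $\ell\log s$ by \eqref{Dbounds}, and Proposition \ref{prop-upper} gives the upper bound.

Suppress all nodes of degree two in $G$. Condition on the resulting multigraph, which has $m-N_2=\Theta(s)$ edges, and on the pattern. Up to the lower bounds, the numbers of suppressed nodes form a uniform composition of $n\sim m$ into $k=\Theta(s)$ non-negative parts. Each part exceeds $(n/2k)\log k$ with probability $k^{-1/2+o(1)}$, and these events are negatively correlated. So \whp\ one of them occurs, and the diameter is at least $(n/4k)\log k$. This is of order $\ell\log s$.
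\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-small}]
The first claim is immediate from Theorem \ref{thm-order}. If $s\ge N^\alpha$, then by \eqref{Dbounds} we have $D=O(\log N)$ precisely when $\ell$ is bounded. Let $S$ be the sum of the largest degrees in the statement. By \eqref{psiv},
\[
S\le3s/\theta+\sum_{d_v>3/\theta}d_v\lesssim s/\theta\asymp m/\ell.
\]
The degrees not counted in $S$ are at most $S/s$, so $m/\ell\asymp\psi(\theta)/\theta\lesssim S+\theta mS/s\lesssim\ell S$. Thus $\ell$ is bounded precisely when $m/S$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-power}]
Here $m\sim N$ and Assumption \ref{ass} holds. By \eqref{psiv}, for $x\gg N^{-1/(\tau-1)}$ the function $\psi(x)$ is of order $Nx^{\tau-1}$ if $\tau<3$, and of order $Nx^2\log(e/x)$ if $\tau=3$. If $\tau>3$, it is of order $Nx^2$ for all $x$. By \eqref{basic} this gives the claim on $\ell$, as well as $I=O(\ell)$. It remains to evaluate $T$.

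If $\tau<3$, the nodes with $\theta d_v>z$ show that $\liminf_N\nu(z)$ is at least a constant times $z^{3-\tau}$ for large fixed $z$. Hence $T=o(\ell\log s)$.

If $\tau\ge3$, put $w_v=\theta d_v$. A node with bounded $w_v$ contributes $O(w_v^3)$ to $2\kappa(\nu(z)-1)$. Any node contributes $O(w_v^2)$, and the contribution is asymptotic to $w_v\min\{w_v,z\}$ when $w_v$ and $z$ are large. For $\tau>3$ the total is $o(N\theta^2)=o(s)$, so $T\sim\ell\log s$. For $\tau=3$ and $z=N^\beta$ with $0<\beta<\alpha/2$, the total is asymptotic to $2AN\theta^2\log z$, while
\[
2\kappa\sim\frac{\theta^2}2\sum_{w_v\le1}(d_v-1)(d_v-2)\sim AN\theta^2\log(1/\theta).
\]
As $\theta=N^{-(1-\alpha)/2+o(1)}$, we find $\nu(N^\beta)\to1+4\beta/(1-\alpha)$. Integrating over $\beta$ and applying Theorem \ref{thm-main} gives the result.
\end{proof}

\section{An upper bound for all degree sequences}\label{sec-upper}
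In this section we prove Proposition \ref{prop-upper}. We first show that $p/M$ and $f/r$ are at most of order $\ell$, and then convert this into bounds on distances.

\begin{proof}[Proof of Proposition \ref{prop-upper}]
Condition on the kernel, including the stubs that it uses, and on the pattern. Let $n$ be the number of nodes outside the kernel, and $r_0$ the number of unused stubs at kernel nodes. Take $r_0$ kernel tokens, and $d_v-1$ tokens for each node $v$ outside the kernel. This makes $n$ tokens. Order them uniformly at random, and let $J$ be the largest $j$ such that the first $j$ tokens belong to distinct nodes outside the kernel.

Order and orient the kernel edges, and read off the path nodes $v_1,\dots,v_p$ along them. By Lemma \ref{lem-code}, the number of pairings with a given sequence is proportional to $A(p)\prod_i(d_{v_i}-1)\cdot r(f-1)!$. Here $f=n-p$ and $r=r_0+\sum_i(d_{v_i}-2)$, and $r(f-1)!$ is read as $1$ if $f=0$. This number is $A(p)\,n!$ times the probability that $J=p$ and that the first $p$ tokens belong to $v_1,\dots,v_p$. So the sequence of path nodes is distributed as the sequence of owners of the first $J$ tokens, biased by $A(J)$.

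Let $t=\lceil C_1\theta m\rceil$, where $C_1$ is a large constant. Then $t\asymp\ell s$ and $t\ge4M$. We claim that
\begin{equation}\label{Jtail}
\prob(J\ge t)\le e^{-4M}.
\end{equation}
We may assume that $t\le n$. Select each token independently with probability $x=t/n\ge C_1\theta$. With probability at least $1/2$, at most $t$ tokens are selected. Therefore
\[
\tfrac12\prob(J\ge t)\le(1-x)^{r_0}\prod_{c_v\le2}\prob(\Bin(d_v-1,x)\le1)\le\exp\Big(-xr_0-\frac1C\sum_{c_v\le2}\psi_v(x)\Big)\le e^{2M-\psi(x)/C},
\]
where the last step uses $\sum_{c_v\ge3}\psi_v(x)\le x(r_0+2M)$. As $\psi(x)\ge C_1\psi(\theta)$ and $\psi(\theta)\asymp M$, this proves \eqref{Jtail}.

The probability $\prob(J\ge j)$ is the $j$th elementary symmetric polynomial in the $n$ numbers $d_v-1$, divided by $\binom nj$. By Newton's inequalities it is log-concave in $j$. Hence $\prob(J\ge t+u)\le e^{-4Mu/t}\prob(J\ge t)$. On the other hand, $A$ is non-decreasing, and $A(t+u)\le e^{2Mu/t}A(t)$ by \eqref{Ap}. It follows that
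\begin{equation}\label{ptail}
\prob(p\ge2t)=\frac{\expec[A(J);J\ge2t]}{\expec[A(J)]}\le2e^{-2M}.
\end{equation}
Given the first $p$ tokens and $J\ge p$, the probability that $J=p$ is $r/f$. Also $\sum_{j\le u}A(j)\le(1+u/M')A(u)$. So, for $\eta>0$,
\begin{equation}\label{rtail}
\prob(p<2t,\ f>0,\ r\le\eta f)\le\frac{\eta\sum_{j<2t}A(j)\prob(J\ge j)}{\expec[A(J)]}\le\eta\Big(1+\frac{2t}{M'}\Big)\lesssim\eta\ell .
\end{equation}
By \eqref{hLambda} and \eqref{invR}, the expected maximal depth given $\bc$ is at most $(f/r)(2+\log r)$. By \eqref{ptail}, \eqref{rtail} and $r\le N_1$, the maximal depth is thus $O_{\prob}(\ell\log(s+N_1))$.

By Theorem \ref{thm-AC}, \whp\ every two kernel edges lie in a connected set of $k\le31\log M+2$ kernel edges. Fix such a set for each pair, and condition also on $p<2t$. Up to the lower bounds, the lengths of the bare paths form a uniform composition of at most $2t$ into $M'$ parts. Encode it by $M'-1$ separators in at most $2t+M'$ positions. The probability that $k$ given parts sum to more than $u$ is at most the probability that the first $u$ positions hold fewer than $k$ separators. For $u=C\ell\log M$ this is at most $M^{-3}$, by the Chernoff bound for the hypergeometric law. A union bound shows that \whp\ the core has diameter $O(\ell\log s)$.
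\end{proof}

\section{On the degrees in the core}\label{sec-deg}
In this section we assume \eqref{regime} and prove Proposition \ref{prop-deg}. We first count pairings without requiring them to be simple, and express the count through product measures. We then show that these measures are concentrated. Finally we check that the constraint \eqref{constraint} and simplicity cost too little to spoil the concentration.

\subsection{A mixture of product measures}
Since $\theta<1$, we have $f\ge N_1\ge1$. Let $\bc$ satisfy \eqref{constraint}. To build a pairing in $\Omega$ with this vector, we choose $c_v$ stubs at each node, pair the chosen stubs of the kernel nodes, insert the path nodes one by one, and attach a forest. The number of such pairings is therefore
\[
W(\bc)=\prod_v\binom{d_v}{c_v}\cdot(2M-1)!!\cdot2^pM(M+1)\cdots(L-1)\cdot r(f-1)! .
\]
The two middle factors multiply to $a_M2^L(L-1)!$, where $a_M=M4^{-M}\binom{2M}M\asymp\sqrt s$.

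Put $\zeta=\theta/(1-\theta)$. For $y\in(0,1)$, define weights
\[
\omega_v(1)=1-y,\qquad\omega_v(c)=\frac{2y}{d_v}\binom{d_v}c\zeta^{c-2}\quad(2\le c\le d_v).
\]
Their sum has the form $1+\beta_vy$, where $\beta_v=-1$ if $d_v=1$, $\beta_v=0$ if $d_v=2$, and $\beta_v>0$ otherwise. Let $\Q_y$ be the law under which the $c_v$ are independent with probabilities proportional to these weights, and write $\expec_y$ for its expectation. Put $F(y)=y^{s-1}\prod_v(1+\beta_vy)$. By the Beta integral,
\[
(L-1)!(f-1)!=(m-1)!\int_0^1y^{L-1}(1-y)^{f-1}\,dy.
\]
Thus, for all $\bc$ satisfying \eqref{constraint},
\begin{equation}\label{mixture}
W(\bc)=C_0\,a_M\,r\int_0^1\Q_y(\bc)\,\frac{F(y)}{y(1-y)}\,dy,
\end{equation}
where $C_0$ does not depend on $\bc$. For vectors that violate \eqref{constraint} we still define $M$, $L$ and $r$ by \eqref{MLr}, and then $f=m-L$ remains true. We write
\[
y_*=\theta/(2-\theta),\qquad t=y/y_*,\qquad w_v=\theta d_v .
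\]

\begin{lemma}[The mixing variable]\label{lem-mix}
\begin{itemize}
\item[{\rm(i)}] $\Q_{y_*}$ is the law of $(\xi_v)$. Under it, $L$ has mean $my_*=\ell\kappa$ and $r$ has mean $2\kappa/\zeta$.
\item[{\rm(ii)}] For $|t-1|\le1/2$ we have $\Q_y(c_v=c)=(1+O(|t-1|))\prob(\xi_v=c)$. For all $y$ we have $\expec_y[r^2]^{1/2}\lesssim(1+t)s/\theta$.
\item[{\rm(iii)}] For all $y$ we have $F(y)/(1-y)\lesssim F(y_*)(te^{1-t})^{s-1}$. For $|t-1|\le1/s$ we have $F(y)\gtrsim F(y_*)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim holds because $2y_*/(1-y_*)=\zeta$. For $c\ge1$,
\begin{equation}\label{shift}
(c+1)\prob(\xi_v=c+1)=\zeta(d_v-c)\prob(\xi_v=c).
\end{equation}
Summing over $v$ and $c\ge2$ gives $2\kappa=\zeta\expec_{y_*}r$. By \eqref{theta}, the mean of $\sum_{c_v\ge2}c_v$ is $2\expec_{y_*}L$, and so the mean of $\sum_vc_v$ is $m+\expec_{y_*}L$. Summing \eqref{shift} over $v$ and $c\ge1$ now gives $2\expec_{y_*}L=\zeta(m-\expec_{y_*}L)$, that is, $\expec_{y_*}L=my_*$.

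(ii) The first claim is clear from the weights. For $d_v\ge3$,
\[
\Q_y(c_v\ge2)=\frac{(1+\beta_v)y}{1+\beta_vy}\le(1+t)\prob(\xi_v\ge2)\lesssim(1+t)\min\{1,w_v\}.
\]
So $r$ is at most the sum $\sum_{d_v\ge3}d_v\ind\{c_v\ge2\}$ of independent terms, whose mean is $O((1+t)s/\theta)$. Each term is $O(s/\theta)$ by \eqref{psiv} and \eqref{basic}. This gives the second claim.

(iii) Differentiating the weights gives $(\log F)'(y)=\expec_y[L]/y-\expec_y[f]/(1-y)$, which vanishes at $y_*$ by (i). The factor $1-y$ cancels the factor of one leaf in $\prod_v(1+\beta_vy)$. The logarithm of the remaining product is concave, and its slope at $y_*$ is $-(s-1)/y_*+1/(1-y_*)$. Bounding it by its tangent gives the first claim. For $|t-1|\le1/s$,
\[
y^2|(\log F)''(y)|=s-1+\sum_v\Big(\frac{\beta_vy}{1+\beta_vy}\Big)^2\lesssim s+N_1\theta^2+\sum_{d_v\ge3}\min\{1,w_v\}^2\lesssim s,
\]
and the second claim follows.
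\end{proof}

\subsection{Concentration}
Put $X_z=\sum_vc_v\min\{(c_v-2)_+,z\}/z$, so that $X_1=2M$ and $\hat\nu(z)=zX_z/X_1$. Let $z_0=\lceil\sqrt s/\log s\rceil$ and $\mu=\expec_{y_*}X_{z_0}$. Since $X_1/z\le X_z\le X_1$,
\begin{equation}\label{mu}
\sqrt s\log s\lesssim\mu\lesssim s .
\end{equation}
Call $\bc$ \emph{$\eps$-regular} if each of $L,r,X_1,X_2,\dots,X_{z_0}$ is within a factor $1\pm\eps$ of its $\Q_{y_*}$-mean, and if (c) and (d) of Proposition \ref{prop-deg} hold with the bounds $\eps s$ and $\eps\psi(x)$. The functions $\nu$ and $\hat\nu$ are linear between consecutive integers. By Lemma \ref{lem-mix}(i), it therefore suffices to prove that the vector of $G^\circ$ is \whp\ $\eps$-regular, for each fixed $\eps\in(0,1/2)$.

\begin{lemma}[Concentration under $\Q_y$]\label{lem-conc}
For every $\eps>0$ there are $\eta,\gamma>0$ such that $\Q_y(\bc\text{ is not }\eps\text{-regular})\le e^{-\gamma\mu}$ whenever $|t-1|\le\eta$.
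\end{lemma}

\begin{proof}
It suffices to prove this with $C\eps$ in place of $\eps$, for small $\eps$. Let $g=g_v$ be one of the functions
\[
\ind\{c\ge2\},\qquad\theta(d_v-c)\ind\{c\ge2\},\qquad c\min\{(c-2)_+,z\}/z .
\]
We claim that there is a $\gamma>0$, depending only on $\eps$, such that
\begin{equation}\label{mgf}
\log\expec_ye^{\pm\gamma(g-\expec_yg)}\le C\eps\gamma\,\expec_yg .
\end{equation}
Write $c=c_v$ and $w=w_v$, and let $B$ be the event $|c-w|>\eps w$. When $w\ge1$, the law of $c$ is at most a constant times the $\Bin(d_v,\theta)$ law. By the Chernoff bound, there is a large $K=K(\eps)$ such that, for all small $\gamma$,
\begin{equation}\label{large}
\expec_y\big[(1+c^2/w^2)e^{\gamma(c+w)};B\big]\le\eps\qquad\text{when }w>K .
\end{equation}

Suppose that $w>K$, and put $g^\circ=g(\lfloor w\rfloor)$. Outside $B$ we have $|g-g^\circ|\le C\eps g^\circ$. We always have $|g-g^\circ|\le c+w$ and $|g-g^\circ|\le C(1+c^2/w^2)g^\circ$. Using $e^x\le1+xe^x$ and \eqref{large}, we obtain $\log\expec_ye^{\gamma|g-g^\circ|}\le C\eps\gamma g^\circ$. This implies \eqref{mgf}.

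Suppose that $w\le K$. Then $\expec_y[g^2e^g]\le C_K\expec_yg$. For the first two functions this holds because they are bounded by $K$. For the third, use $g(c)\le\min\{c,c^2g(3)\}$ and the fact that the probabilities of $c+1$ and $c$ have ratio at most $2K/(c+1)$ for $c\ge2$. So \eqref{mgf} holds for small $\gamma$ in this case too.

The sums over $v$ of the three functions are $L-s+1$, $\theta r$ and $X_z$. For $z\le z_0$ their means are at least $\mu/C$. By Lemma \ref{lem-mix}(ii), the means under $\Q_y$ and $\Q_{y_*}$ differ by a factor $1+O(\eta)$. Hence \eqref{mgf}, Markov's inequality and a union bound give the claim for these sums.

For (c), the bound \eqref{large} gives $\expec_ye^{\gamma w\ind_B}\le1+\gamma\eps w$ when $w>K$. As $\sum_{w_v>K}w_v\lesssim s$, the sum in (c) exceeds $C\eps s$ with probability at most $e^{-\gamma\eps s}$.

The sum in (d) has independent terms in $[0,1]$. Its mean is at most
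\[
C\sum_{d_v\ge3}w_v\min\{1,d_vx\}\lesssim\theta\psi(x)/x\le\psi(x)/\log s.
\]
So it exceeds $\eps\psi(x)$ with probability at most $2^{-\eps\psi(x)}$, where $\psi(x)\gtrsim sx/\theta$. Summing over $x=\min\{1,2^k\theta\log s\}$, with each value taken once, gives at most $e^{-s}$. The other values of $x$ follow by monotonicity, since $\psi(2x)\le4\psi(x)$.
\end{proof}

\subsection{The cost of the constraints}
\begin{lemma}[Surplus and simplicity]\label{lem-cost}
\begin{itemize}
\item[{\rm(i)}] For $|t-1|\le1/s$, the constraint \eqref{constraint} has $\Q_y$-probability at least $e^{-C\sqrt s}$.
\item[{\rm(ii)}] If $\bc$ satisfies \eqref{constraint} and is $\frac12$-regular, then at least $e^{-C\mu/\ell}W(\bc)$ of the pairings with vector $\bc$ are simple.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S=\sum_v(c_v-2)_+$ and $\pi(j)=\Q_y(S=j)$. The mean of $S$ is $2(s-1)+O(1)$, and its variance is at most $C\sum_{d_v\ge3}\min\{w_v,w_v^2\}\lesssim s$. Hence $\pi(j)\gtrsim s^{-1/2}$ for some $j$ within $C\sqrt s$ of $2(s-1)$.

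Relation \eqref{shift} holds under $\Q_y$ for $c\ge2$, and therefore
\[
\expec_y[\zeta r;S=j]=\expec_y[2M;S=j+1].
\]
Let $s\le j\le3s$. On the right, $M\asymp s$. On the left, $\zeta r\asymp s$ outside an event of probability $e^{-\mu/C}$, by Lemma \ref{lem-conc}, and $\expec_y[(\zeta r)^2]\lesssim s^2$. So each of $\pi(j)$ and $\pi(j+1)$ is at least $1/C$ times the other, minus $Ce^{-\mu/C}$. Applying this $O(\sqrt s)$ times and using \eqref{mu} proves (i).

(ii) In a uniform pairing with vector $\bc$, the kernel is a uniform pairing of $2M$ stubs. The numbers of path nodes on its edges form an independent uniform composition of $p\gtrsim\ell M$ into $M$ parts. Let $b\le2M$ be twice the number of loops, plus the number of other kernel edges that are parallel to an earlier edge. Given the kernel, the graph is simple with probability at least
\[
\binom{p-b+M-1}{M-1}\Big/\binom{p+M-1}{M-1}\ge\exp\Big(-\frac{bM}{p-2M}\Big)\ge e^{-Cb/\ell}.
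\]
By Jensen's inequality, it suffices to show that $\expec b\lesssim\mu$. With sums over kernel nodes,
\[
\expec b\lesssim\sum_v\frac{c_v^2}M+\sum_{u,v}\frac{c_uc_v}M\min\Big\{1,\frac{c_uc_v}M\Big\}\lesssim\sum_vc_v\min\Big\{1,\frac{c_v}{\sqrt M}\Big\}\lesssim X_{z_0}\lesssim\mu .
\]
The second step uses $\min\{1,xx'\}\le\min\{1,x\}+\min\{1,x'\}$, and the third uses $z_0\le\sqrt M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-deg}]
Put $Z=C_0F(y_*)s^{3/2}/\theta$. Restrict \eqref{mixture} to $|t-1|\le1/s$ and sum over the $\frac12$-regular vectors satisfying \eqref{constraint}. By Lemmas \ref{lem-mix}--\ref{lem-cost} and \eqref{mu}, the number of simple pairings in $\Omega$ is at least
\[
Z\exp(-C\sqrt s-C\mu/\ell)=Ze^{-o(\mu)}.
\]
Next sum \eqref{mixture} over the vectors that are not $\eps$-regular. By Lemmas \ref{lem-mix} and \ref{lem-conc} and the Cauchy--Schwarz inequality, the result is at most
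\[
CZe^{-\gamma\mu/2}+CZ\int_{|t-1|>\eta}(1+t)(te^{1-t})^{s-1}\frac{dt}t\le Ze^{-\gamma'\mu}
\]
for some $\gamma'>0$ depending only on $\eps$. The ratio of the second count to the first tends to zero.
\end{proof}

\section{On the depth of the forest}\label{sec-forest}
In this section we prove Proposition \ref{prop-forest}. We first determine the function $R$ of Section \ref{sec-prelim}, and then count the steps of the recursion in Lemma \ref{lem-code}. Put
\[
x_*=(\log s)/r,\qquad j_*=\lceil fx_*\rceil,\qquad\bar R(x)=1+(r-1)x+\sum_{c_v=1}\psi_v(x).
\]
The function $\bar R$ is increasing, $\bar R(x)/x^2$ is decreasing, and $\bar R(x)\ge rx$.

\begin{lemma}[The length of the queue]\label{lem-queue}
Let $\bc$ be regular.
\begin{itemize}
\item[{\rm(i)}] \textbf{Whp}, $R(j)\sim\bar R(j/f)$ uniformly in $j_*\le j\le f$.
\item[{\rm(ii)}] Uniformly, $\bar R(x)\sim rx$ for $x_*\le x\le\theta/\log^2s$, and $\bar R(x)\sim\psi(x)$ for $\theta\log s\le x\le1$.
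\end{itemize}
\end{lemma}

\begin{proof}
(i) Order the slots other than $\sigma_1$ by independent uniform marks in $[0,1]$. Let $n(x)$ be one plus the number of marks below $x$. Then $R(n(x))$ is the sum of $1$, a $\Bin(r-1,x)$ variable, and one variable $(\Bin(d_v-1,x)-1)_+$ for each forest node, all independent. So its mean is $\bar R(x)$. For a binomial variable $Y$, the Efron--Stein inequality bounds the variance of $(Y-1)_+$ by $\expec[Y;Y\ge2]\le2\expec(Y-1)_+$. Thus $R(n(x))$ has variance at most $2\bar R(x)$.

Apply Chebyshev's inequality with relative error $\eps$ to $n(x)$ and $R(n(x))$, at the points $x=(1+\eps)^kx_*/2<1$. At $x=1$ both are deterministic. The failure probabilities sum to $O(\eps^{-3}/\log s)$. Monotonicity of $R$ and of $\bar R(x)/x^2$ gives (i).

(ii) Let $x\le\theta/\log^2s$, and split the forest nodes according to whether $\theta d_v\le\log s$. By \eqref{psiv} and Proposition \ref{prop-deg}(c),
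\[
\sum_{c_v=1}\psi_v(x)\lesssim(x/\theta)^2\psi(\theta)\log s+o(sx/\theta)=o(rx).
\]
This gives the first claim. For the second, \eqref{constraint} yields
\[
\bar R(x)-\psi(x)=1-x-2(s-1)x+\sum_{c_v\ge2}\big[1-x-(1-x)^{d_v-1}\big].
\]
Each bracket lies between $0$ and $\min\{1,(d_v-2)x\}$, so the sum is $o(\psi(x))$ by Proposition \ref{prop-deg}(d). The other terms are $O(s)$, while $\psi(x)\gtrsim s\log s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-forest}]
The values of $x$ between the two ranges in Lemma \ref{lem-queue}(ii) contribute $O(\ell\log\log s)$ to $f\int dx/\bar R(x)$, and also to $I$. Recall that $f\sim m$ and $f/r\sim\ell$. Hence \whp, uniformly in $j_*\le i\le\theta f$,
\begin{equation}\label{Lambda}
\Lambda(i)=(1+o(1))I+\ell\log(\theta f/i)+o(\ell\log s).
\end{equation}
Note that $\theta f/j_*\asymp s/\log s$. By \eqref{invR}, $\Lambda(0)-\Lambda(j_*)$ has mean $O(\ell\log\log s)$.

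For a root $\sigma_i$, put $a(\sigma_i)=\min\{\log s,(\log(\theta f/i))_+\}$. The bound on the depths in (i) follows from \eqref{hLambda}, \eqref{Lambda} and the monotonicity of $\Lambda$. For $i\ge2$, the slot $\sigma_i$ is a root with probability at most $r/f$. So the sum in (i) has mean at most
\[
s+\frac rf\sum_{i\le\theta f}\min\{s,\theta f/i\}\lesssim s\log s,
\]
and Markov's inequality completes the proof of (i).

Since $j_*r/f\to\infty$, \whp\ the first two roots are among $\sigma_1,\dots,\sigma_{j_*}$. Their depths are then at least the number of steps that the recursion $j\mapsto V(j)$ needs to reach $[0,j_*]$. Consider a step from $j>j_*$, put $j'=\max\{V(j),j_*\}$, and call $\Lambda(j')-\Lambda(j)$ its \emph{gain}. The gains sum to $\Lambda(j_*)$.

Suppose that $R(j)\le\eps j$. By Lemma \ref{lem-queue}(i), $R(i)\ge(1-3\eps)R(j)$ for $j'<i\le j$. So the gain is at most $1/(1-3\eps)$.

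There are at most $1+\eps^{-1}\log f$ other steps. For such a step we use that $R(i)\ge i-j'$ for $i\le j$. Let $k=\min\{2j',j\}$. For $j'<i\le k$ we have $R(i)\ge R(k)/5\ge(k-j')/5$, and for $k<i\le j$ we have $R(i)\ge i/2$. So the gain is at most $5+2\log(j/j')$, and these steps together gain at most $C_\eps\log N$.

The number of steps is therefore at least $(1-3\eps)\Lambda(j_*)-C_\eps\log N$. By \eqref{Lambda}, and since $\eps$ is arbitrary, this proves (ii).
\end{proof}

\section{Distances in the core}\label{sec-core}
In this section we prove Proposition \ref{prop-core}. We fix a regular $\bc$ and work in the core only, so that node $v$ has $c_v$ stubs and $L\sim\ell M$. By Proposition \ref{prop-deg}(b), replacing $\nu$ by $\hat\nu$ changes $T$ by $o(\ell\log s)$.

\subsection{Revealing one edge}
We explore the core from one or two \emph{sources}. A node is \emph{touched} if it is a source or lies on a revealed edge. In each step we reveal the partner of an unpaired stub at a touched node. The set $H$ of revealed edges will never have more than $\ell s^{3/4}=o(L)$ elements.

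An unpaired stub is \emph{terminal} if it belongs to a kernel node or to a touched node. The number of terminal stubs never increases, so it is at most $2M+4$. The next lemma shows that, even with very large degrees, terminal stubs are paired almost as in the configuration model.

\begin{lemma}[One step]\label{lem-step}
The following hold uniformly in $H$.
\begin{itemize}
\item[{\rm(i)}] Two given terminal stubs are paired with conditional probability at most $(1+o(1))/L$. The bound improves to $(1+o(1))/(2L)$ if every touched node is connected in $H$ to a kernel node.
\item[{\rm(ii)}] Let $a$ be the unpaired stub of a path node whose revealed neighbour has no unpaired stubs. For all but $6\log s$ terminal stubs $b$, the stubs $a$ and $b$ are paired with conditional probability at least $(1-o(1))/(2L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $H$, the core is uniform among the simple pairings that contain $H$ and have no cycle component. We compare sets of such pairings by switching.

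(i) Take a pairing in which the terminal stubs $a$ and $b$ are paired. Its unrevealed edges form at most $M+2$ paths between terminal stubs. So there are $(1-o(1))L$ edges $vv'$ such that $v$, $v'$ and their other neighbours are untouched path nodes. Remove $ab$ and $vv'$, and join $a$ to one of $v,v'$ and $b$ to the other. Both choices give a simple pairing, from which the original one can be recovered.

A cycle component can appear only if the two removed edges lie on the same bare path, and then only for one of the two choices. It cannot appear under the additional hypothesis, since it would contain the node of $a$ or of $b$. This proves both bounds.

(ii) Take a pairing in which $a$ and $b$ are paired with stubs of untouched path nodes $v$ and $v'$, and in which $b$ does not lie on the bare path through $a$. Replace these two edges by $ab$ and $vv'$. The result is simple and has no cycle component, and it arises in at most $2L$ ways.

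By (i), the probability that $a$ or $b$ is paired with a terminal stub is $O(1/\ell)$. Each revealed segment in the interior of a bare path contains a source, so the bare path through $a$ contains at most six terminal stubs. Hence at most $6\log s$ terminal stubs lie on it with probability greater than $1/\log s$. For all other $b$, the pairings that we started from have total probability $1-o(1)$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition \ref{prop-core}(i)]
It suffices to prove the claim with $C\eps$ in place of $\eps$, for $\eps<1/8$. Put
\[
\delta=\eps^2/100,\qquad Z_-=\log^5s,\qquad Z_+=s^{1/2+\eps}.
\]
We explore first from $o$ and then from $o'$. The unpaired stubs at the nodes reached by an exploration, including its source, are \emph{active} for that exploration.

A \emph{leg} from an active stub follows its bare path until it hits a terminal stub, or until it has made $\lfloor\delta\ell\rfloor$ steps. A \emph{stage} runs a leg from each stub that is active at the start of the stage, unless that stub has been paired in the meantime. After $j$ stages, all nodes reached are within distance $j\delta\ell$ of the source.

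Let $Z$ be the number of active stubs of the current exploration. A leg that hits an untouched kernel node $v$ increases $Z$ by $c_v-2$. A leg that hits an active stub of the same exploration is a \emph{collision}, and decreases $Z$ by two. If a leg hits an active stub of the other exploration, then the two have met and we stop altogether. We also stop altogether if $Z=0$, in which case $\dist(o,o')=\infty$.

The \emph{first phase} of an exploration ends as soon as $Z\ge Z_-$, and the \emph{second phase} as soon as $Z\ge Z_+$. The current stage is then cut short. We will use only $O(\log s)$ stages, and hence $O(Z_+\log s)$ legs.

By Lemma \ref{lem-step}(i), a leg hits a terminal stub with probability at most $3\delta$, and it is a collision with probability $O(Z/s)$. For $1\le z\le s^{1/2-2\eps}$, let the \emph{yield} of a leg be $\min\{c_v-2,z\}$ if it hits an untouched kernel node $v$, $z$ if the explorations meet, and zero otherwise. Lemma \ref{lem-step}(ii) applies from the third step of the leg onwards. Only $O(Z_+\log s)$ stubs of kernel nodes are paired or are active for the current exploration. So, given the past,
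\begin{equation}\label{yield}
\expec[\text{yield}]\ge(1-4\delta)\frac{\delta\ell}{2L}\big(2M\hat\nu(z)-O(zZ_+\log s)\big)\ge(1-5\delta)\delta\hat\nu(z).
\end{equation}

\emph{The first phase.} Fix $k$ with $2^{-k}\le\eps/4$. Let $\Pi_j=Z^{-k}$ if the first phase is still running after $j$ stages, and $\Pi_j=0$ otherwise. Consider a stage that starts with $Z$ active stubs. Let $S$ be the number of these whose leg has positive yield or is not run. By \eqref{yield} with $z=1$, we have $\expec S\ge(1-5\delta)\delta Z$. If there is no collision, then by convexity
\[
\Pi_{j+1}\le\Pi_j(1+S/Z)^{-k}\le\Pi_j\big(1-(1-2^{-k})S/Z\big).
\]
A collision has probability $O(Z_-^2/s)=o(\Pi_j)$, and $\Pi_{j+1}\le1$. Hence the conditional mean of $\Pi_{j+1}$ is at most $e^{-(1-\eps)\delta}\Pi_j$. So the first phase lasts more than $j$ stages with probability at most $Z_-^ke^{-(1-\eps)\delta j}$.

This also holds for the second exploration, given the first. As $u\le3\log s$, the two first phases together use more than $(u+5\eps\log s)/\delta$ stages with probability at most
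\[
s^{o(1)}e^{-(1-\eps)(u+5\eps\log s)}\le e^{-u}/2 .
\]

\emph{The second phase.} For a stage that starts with $Z\ge Z_-$ active stubs, put
\[
z(Z)=\min\{Z/\log^3s,\ s^{1/2-2\eps}\},\qquad\lambda(Z)=\min\{\hat\nu(z(Z)),1/\eps\}.
\]
We use \eqref{yield} with $z=z(Z)$, and the Chernoff bounds for adapted sequences of bounded variables. Outside an event of probability $e^{-\log^2s}$, either the phase ends during the stage, or there are at most $Z/\log s$ collisions and the total yield is at least $(1-\eps/2)\delta\hat\nu(z)Z$. In the latter case the stage multiplies $Z$ by at least
\[
1+(1-\eps)\delta\hat\nu(z)\ge\exp\big((1-2\eps)\delta\lambda(Z)\big).
\]
The right side is non-decreasing in $Z$ and at most $2$. Comparison with the corresponding deterministic recursion bounds the number of stages by
\[
1+\frac1{(1-2\eps)\delta}\int_{Z_-}^{2Z_+}\frac{dZ}{Z\lambda(Z/2)}\le\frac1\delta\Big(\frac T{2\ell}+C\eps\log s\Big).
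\]

\emph{Joining the explorations.} Suppose that both explorations have at least $Z_+$ active stubs and have not met. Run legs from $\lfloor Z_+/4\rfloor$ of the active stubs of the first. By Lemma \ref{lem-step}, each of them hits an active stub of the second with conditional probability at least $\delta Z_+/(4M)$. All of them fail with probability at most $\exp(-\delta s^{2\eps}/C)$.

Each stage adds at most $\delta\ell$ to the distance. So, outside an event of probability $e^{-u}$, either $\dist(o,o')=\infty$ or $\dist(o,o')\le T+(u+C\eps\log s)\ell$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition \ref{prop-core}(ii)]
Let $z_1$ be the largest $z\in[1,s^{1/2-\eps}]$ with $\hat\nu(z)\le1/\eps$. If $z_1\le s^{3\eps}$, then $T\lesssim\eps\ell\log s$ and there is nothing to prove. Otherwise put
\[
z_2=z_1s^{-\eps},\qquad\Phi(z)=\int_{s^\eps}^z\frac{dx}{x\,\hat\nu(xs^\eps)},\qquad t_*=\big\lfloor\ell(\Phi(z_2)-\eps\log s)\big\rfloor .
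\]
Then $T-C\eps\ell\log s\le2t_*\le\ell\log s$. We may assume that $t_*>0$, and we show that \whp\ $\dist(o,o')>2t_*$.

Explore breadth first from the single source $o$. Let $Z_t$ be $s^\eps$ plus the number of unpaired stubs at distance $t$, once all stubs at smaller distance have been paired. Then $Z_0\le2s^\eps$, and $Z_{t+1}-Z_t$ is at most the sum of $c_v-2$ over the nodes $v$ at distance $t+1$. We stop when $t=t_*$ or $Z_t>z_2$.

Say that a \emph{jump} occurs at time $t$ if a node at distance $t+1$ has $c_v-2>Z_ts^\eps$. As $Z_ts^\eps\le z_1$, the nodes of such degree have at most $2M/(\eps Z_ts^\eps)$ stubs in total. By Lemma \ref{lem-step}(i), a jump at time $t$ has conditional probability $O(s^{-\eps}/(\eps\ell))$. So \whp\ no jump occurs before we stop.

By the improved bound in Lemma \ref{lem-step}(i), given the past,
\[
\expec\big[(Z_{t+1}-Z_t)_+;\text{ no jump at time }t\big]\le(1+o(1))\,Z_t\,\hat\nu(Z_ts^\eps)/\ell .
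\]
If no kernel node has been touched yet, the improved bound is not available. In that case only two stubs are to be paired, and the weaker bound suffices because $Z_t\ge s^\eps$.

Since $\hat\nu$ is non-decreasing and at least one, $e^{\Phi}$ is increasing and concave. Therefore
\[
\expec\big[e^{\Phi(Z_{t+1})};\text{ no jump at time }t\big]\le e^{\Phi(Z_t)}\big(1+(1+o(1))/\ell\big).
\]
By the maximal inequality for supermartingales, the probability that $Z_t$ exceeds $z_2$ by time $t_*$ without a jump is at most
\[
2\exp\big((1+o(1))t_*/\ell-\Phi(z_2)\big)\le s^{-\eps+o(1)}.
\]
Thus \whp\ $Z_t\le z_2$ for all $t\le t_*$. The same is true for $o'$.

Finally, take both nodes as sources. Reveal the ball of radius $t_*$ around $o$ and then the one around $o'$, and stop if the bound $z_2$ is violated. This takes at most $2t_*z_2$ steps. The balls can meet only if one of these steps hits one of the at most $z_2$ unpaired stubs of the other exploration. By Lemma \ref{lem-step}(i), this has probability $O(t_*z_2^2/L)=O(s^{-4\eps}\log s)$, which tends to zero.
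\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
L.~Addario-Berry and G.~Crudele.
\newblock Universal diameter bounds for random graphs with given degrees.
\newblock arXiv:2507.10759, (2025).

\bibitem{AD}
L.~Addario-Berry and S.~Donderwinkel.
\newblock Random trees have height $O(\sqrt n)$.
\newblock {\em Ann. Probab.} {\bf 52}, 2238--2280, (2024).

\bibitem{ARY}
L.~Addario-Berry, B.~Reed and C.~Yap.
\newblock Diameters and mixing times for giant components of random graphs with given degrees.
\newblock arXiv:2605.16511, (2026).

\bibitem{AL}
H.~Amini and M.~Lelarge.
\newblock The diameter of weighted random graphs.
\newblock {\em Ann. Appl. Probab.} {\bf 25}, 1686--1727, (2015).

\bibitem{BR1}
A.~Blanc-Renaudie.
\newblock Limit of trees with fixed degree sequence.
\newblock arXiv:2110.03378, (2021).

\bibitem{BR2}
A.~Blanc-Renaudie.
\newblock Limit of connected multigraph with fixed degree sequence.
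\newblock Preprint, (2021).

\bibitem{CGH}
F.~Caravenna, A.~Garavaglia and R.~van der Hofstad.
\newblock Diameter in ultra-small scale-free random graphs.
\newblock {\em Random Structures Algorithms} {\bf 54}, 444--498, (2019).

\bibitem{DM}
N.~Deo and P.~Micikevicius.
\newblock A new encoding for labeled trees employing a stack and a queue.
\newblock {\em Bull. Inst. Combin. Appl.} {\bf 34}, 77--85, (2002).

\bibitem{DKLP}
J.~Ding, J.H.~Kim, E.~Lubetzky and Y.~Peres.
\newblock Diameters in supercritical random graphs via first passage percolation.
\newblock {\em Combin. Probab. Comput.} {\bf 19}, 729--751, (2010).

\bibitem{FR}
D.~Fernholz and V.~Ramachandran.
\newblock The diameter of sparse random graphs.
\newblock {\em Random Structures Algorithms} {\bf 31}, 482--516, (2007).

\bibitem{FF}
D.~Foata and A.~Fuchs.
\newblock R\'earrangements de fonctions et d\'enombrement.
\newblock {\em J. Combin. Theory} {\bf 8}, 361--375, (1970).

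\bibitem{HHZ}
R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski.
\newblock Random graphs with arbitrary i.i.d.\ degrees.
\newblock arXiv:math/0502580, (2005).

\bibitem{JPRR}
F.~Joos, G.~Perarnau, D.~Rautenbach and B.~Reed.
\newblock How to determine if a random graph with a fixed degree sequence has a giant component.
\newblock {\em Probab. Theory Related Fields} {\bf 170}, 263--310, (2018).

\bibitem{PW}
B.~Pittel and N.~Wormald.
\newblock Counting connected graphs inside-out.
\newblock {\em J. Combin. Theory Ser. B} {\bf 93}, 127--172, (2005).

\bibitem{RW}
O.~Riordan and N.~Wormald.
\newblock The diameter of sparse random graphs.
\newblock {\em Combin. Probab. Comput.} {\bf 19}, 835--926, (2010).

\end{thebibliography}
\end{document}
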